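# Tail Isolation in Queueing Networks by a Single Queue-Length-Based Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider multihop queueing networks with time-varying links and batch arrivals whose tails are unknown and may be heavy. We construct a throughput optimal back-pressure rule that uses only the current queue lengths and link states. It keeps every queue below the queue that its own traffic would form at a dedicated link, up to an error with a nearly exponential tail. In particular, a queue has a finite $p$th moment if and only if its own exogenous batches have a finite $(p+1)$th moment. No queue-length-based rule makes the tail of the error exponential for all admissible traffic.

**AMS subject classifications:** 60K25, 90B36, 68M20, 60J10

**Keywords:** heavy tails; throughput optimality; back-pressure; delay stability; state space collapse

## 1. Introduction

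The back-pressure, or Max-Weight, rule of Tassiulas and Ephremides [14] stabilizes a queueing network for every vector of arrival rates in the interior of the capacity region. It needs no statistics and no memory, since it decides on the basis of the current queue lengths and link states. However, it does not protect flows from one another. Markakis, Modiano and Tsitsiklis [8] showed that a flow whose batches have infinite variance gives every conflicting flow an infinite mean queue length. The effect also reaches flows that do not conflict with it [8], spreads through multihop networks [9], and can be caused by several large batches acting together [12].

This work asks whether the effect can be removed by a rule that still needs no statistics and no memory. The answer is yes. Let $\omega$ be any function tending to infinity, however slowly. We construct one queue-length-based rule, the *ladder rule*, that is throughput optimal and satisfies, in steady state,

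$$
\mathbb P\big(Q_i>W_i^\delta+x\big)\le e^{-x/\omega(x)}\qquad\text{for all large }x. \tag{1.1}
$$

Here $Q_i$ is the content of buffer $i$, and $W_i^\delta$ is the queue that the exogenous arrivals to this buffer, of rate $\lambda_i$, would form at a private link of rate $\lambda_i+\delta$. The bound holds for every $\delta$ below the largest common margin that a static reservation could offer if all the statistics were known. Stability requires only finite means, and (1.1) requires only an $A\log A$ moment of the batches. We also show that no queue-length-based rule achieves (1.1) with an exponential right-hand side for all admissible traffic.

The known queue-length-based remedies must be told which flows are heavy. The Max-Weight-$\alpha$ rule of [8] uses the weights $Q_i^{\alpha_i}$, with exponents matched to the moments of the individual flows; see [9] for multihop networks. Even then, a light-tailed flow has a power-law queue length tail when it shares a server with a power-law flow [4]. For two queues, one declared heavy and the other light, the log-max-weight rule gives the light queue an exponential tail [4]. Time-varying links and response times in this setting are treated in [5] and [11]. To our knowledge, it has been open whether a throughput optimal queue-length-based rule without such information can guarantee even a finite mean queue length to every flow of finite variance. Remark 2.7 shows that monotone rules cannot.

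Protection of flows has also been obtained from other kinds of information. Generalized processor sharing protects a flow whose reserved weight exceeds its load [3]. Insensitive bandwidth sharing [2] uses the numbers of files in progress. A last-in-first-out rule based on packet ages is proposed in [7] to keep mean delays finite without knowledge of the tails. A scheduler with unlimited memory could also estimate the rates and then reserve capacity. The ladder rule has none of this information.

The construction builds on state space collapse: under the generalized $c\mu$ rule [15] and under Max-Weight with pooled resources [13], the weights hold the queue length vector near a curve. It also uses the idea of taking the weights from a designed potential, as in Meyn [10]. The new ingredient is to replace the single curve by a sparse periodic family of curves, along each of which all the large coordinates decrease at the same speed. A large batch then moves the state to another curve, and the other queues need only a small displacement to follow. This yields a separate Lyapunov function for each buffer, which differs from the content of that buffer by a very slowly growing term.

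The results concern tail behavior. The constants in the proofs are large, and the rule may leave an available link idle. Moreover, our converse concerns the error in (1.1). It does not decide whether some queue-length-based rule without traffic information gives an exactly exponential tail to each light-tailed flow.

Section 2 contains the model and the results. Section 3 analyzes the minimization problem that defines the rule and constructs the Lyapunov functions. The proofs of the main results are completed in Section 4.

*Notation.* We write $x\cdot y$ and $\|x\|$ for the Euclidean inner product and norm, and $\mathbf 1$ for the vector of ones. Maximum and minimum are denoted by $\vee$ and $\wedge$, and $\mathbb Z_+=\{0,1,\dots\}$. The symbol $\mathbb E_q$ denotes expectation given the initial state $q$. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

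## 2. Model Description and Results

Time is slotted, and there are $d$ buffers, indexed by $\mathcal I=\{1,\dots,d\}$. A *schedule* is an array $u=(u_{ij})$, $i\in\mathcal I$, $j\in\mathcal I\cup\{0\}$, of nonnegative integers whose sum is at most a fixed integer $b$. It moves $u_{ij}$ packets from buffer $i$ to buffer $j$, where $j=0$ stands for leaving the network. Its net service vector $s(u)$ is given by

$$
s_i(u)=\sum_{j\in\mathcal I\cup\{0\}}u_{ij}-\sum_{j\in\mathcal I}u_{ji}.
$$

Thus $|s_i(u)|\le b$ and $\|s(u)\|\le 2b$.

In slot $t$, a nonempty random set $\mathcal U(t)$ of schedules is available. This set is closed under decreasing the entries of a schedule. At the end of the slot, a batch $A(t)\in\mathbb Z_+^d$ arrives from outside. The pairs $(\mathcal U(t),A(t))$ are i.i.d. copies of a pair $(\mathcal U,A)$, and arbitrary dependence within a slot is allowed.

Let $Q(t)\in\mathbb Z_+^d$ be the queue length vector. The scheduler selects a schedule $u\in\mathcal U(t)$ that is *feasible*, meaning that $\sum_j u_{ij}\le Q_i(t)$ for all $i$. With $S(t)=s(u)$,

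$$
Q(t+1)=Q(t)-S(t)+A(t). \tag{2.1}
$$

The model includes input-queued switches, wireless networks with interference and i.i.d. fading, and multihop networks with one buffer per node and flow.

A policy is *queue-length-based* if its choice, possibly randomized, depends only on $(Q(t),\mathcal U(t))$. Under such a policy $Q$ is a Markov chain. Each stationary distribution of this chain gives a *stationary version* of the system, indexed by $t\in\mathbb Z$.

The set of achievable mean net service vectors is the polytope

$$
\Lambda=\sum_U\mathbb P(\mathcal U=U)\,\operatorname{conv}\{s(u):u\in U\}\subset\mathbb R^d .
$$

**Assumption 2.1.** The mean $\lambda=\mathbb EA$ is finite and lies in the interior of $\Lambda$.

**Assumption 2.2.** $\mathbb E[\|A\|\log(1+\|A\|)]<\infty$.

Assumption 2.1 is the usual capacity condition (see Remark 2.7). It implies that

$$
\delta^*=\max\{\delta:\lambda+[0,\delta]^d\subset\Lambda\}
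$$

is positive. For $\delta>0$, the queue formed by $A_i$ at a dedicated link of rate $\lambda_i+\delta$ is

$$
W_i^\delta(t)=\sup_{n\ge0}\sum_{s=t-n}^{t-1}\big(A_i(s)-\lambda_i-\delta\big). \tag{2.2}
$$

It vanishes if buffer $i$ has no exogenous arrivals. In a stationary version we write $Q_i$ and $W_i^\delta$ for the values at time $0$.

We now define the rule. A *scale function* is a nondecreasing, unbounded function $\kappa:[0,\infty)\to[1,\infty)$ such that

$$
\kappa(r')-\kappa(r)\le\log\frac{1+r'}{1+r},\qquad 0\le r\le r'. \tag{2.3}
$$

For $\theta\in\mathbb Z_+$, let $K(\theta)$ be the largest member of $\{1,2,4,\dots\}$ not exceeding $\kappa(\theta)$. For a state $q$, put

$$
m=\max_i q_i,\qquad k=\kappa(m),\qquad \ell=\sqrt k .
$$

For $\theta\in\mathbb Z_+$, define the *ladder*

$$
\mathcal L_q(\theta)=\big\{(\theta-jK(\theta))\vee k:\ j\in\mathbb Z_+\big\},
$$

whose elements we call rungs. Its cost is

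$$
J_q(\theta)=2\ell(\theta-m)+\sum_{i\in\mathcal I}\operatorname{dist}\big(q_i,\mathcal L_q(\theta)\big)^2 . \tag{2.4}
$$

Let $\theta(q)$ be the least minimizer of $J_q$ over $\mathbb Z_+$. Let $z_i(q)$ be the rung of $\mathcal L_q(\theta(q))$ nearest to $q_i$, the lower one in case of a tie, and set

$$
w(q)=q-z(q).
$$

The *ladder rule* selects a feasible schedule that maximizes

$$
w\cdot s(u)=\sum_{i,j}u_{ij}(w_i-w_j),\qquad w=w(Q(t)),\quad w_0:=0,
$$

with ties broken according to a fixed order. It is thus the back-pressure rule with each queue length replaced by its signed distance from the nearest rung. The weights depend only on $q$ and $\kappa$.

The first result is throughput optimality.

**Theorem 2.3.** *Let Assumption 2.1 hold, and let $\kappa$ be any scale function. Under the ladder rule there is a finite set $F$ such that $\min\{t\ge1:Q(t)\in F\}$ has finite mean from every initial state. In particular, the chain almost surely enters a positive recurrent class, and stationary versions exist.*

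Call $\omega$ a *gauge* if $\omega(x)\to\infty$ and, for large $x$, both $\omega(x)$ and $x/\omega(x)$ are nondecreasing and $\omega(x)\le\sqrt x$. Every function tending to infinity eventually dominates a gauge. For each gauge there is a scale function such that

$$
\kappa\big(\exp(e^x)\big)^3\le\omega(x)\qquad\text{for all large }x. \tag{2.5}
$$

Indeed, take $\kappa(r)=f(\log(1+r))$, where $f\ge1$ is nondecreasing, $1$-Lipschitz, and tends to infinity slowly enough. For $\omega(x)=\log x$, one may take $\kappa(r)=(\log\log\log r)^{1/3}$ for large $r$.

The main result is the following.

**Theorem 2.4.** *Let $\omega$ be a gauge and let $\kappa$ be a scale function satisfying (2.5). Let Assumptions 2.1 and 2.2 hold. Then in every stationary version under the ladder rule, for every $i\in\mathcal I$ and $\delta\in(0,\delta^*)$,*

$$
\lim_{x\to\infty}\frac{\omega(x)}{x}\log\mathbb P\big(Q_i-W_i^\delta>x\big)=-\infty .
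$$

**Corollary 2.5.** *In the setting of Theorem 2.4, the following hold for each buffer $i$.*

*(a) For every $p>0$, $\mathbb EQ_i^p<\infty$ if and only if $\mathbb EA_i^{p+1}<\infty$.*

*(b) Suppose that $\mathbb P(A_i>x)$ is regularly varying with index less than $-1$, and put $I_i(x)=\int_x^\infty\mathbb P(A_i>y)\,dy$. Then*

$$
\frac1{b-\lambda_i}\le\liminf_{x\to\infty}\frac{\mathbb P(Q_i>x)}{I_i(x)}\le\limsup_{x\to\infty}\frac{\mathbb P(Q_i>x)}{I_i(x)}\le\frac1{\delta^*}.
$$

*(c) If $A_i$ has a finite exponential moment, then $\mathbb P(Q_i>x)\le e^{-x/\omega(x)}$ for all large $x$. This covers every buffer without exogenous arrivals.*

The necessity in (a) and the lower bound in (b) hold under every policy. By (c), a heavy-tailed flow does not pass its power-law tail even to its own downstream buffers.

The last result shows that the gauge in Theorem 2.4 cannot be replaced by a constant. Call a policy *exponentially isolating* for a given input law if it has a stationary version with the following property: for each $i$ and $\delta\in(0,\delta^*)$ there is $\gamma>0$ such that $\mathbb P(Q_i-W_i^\delta>x)\le e^{-\gamma x}$ for all large $x$.

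Consider a network of two buffers in which served packets leave. Independently of the arrivals, each slot is *free* with probability $1/2$. In a free slot each buffer may send one packet. In any other slot at most one packet may be sent in total. Here

$$
\Lambda=\{y\in[0,1]^2:y_1+y_2\le3/2\}.
$$

**Theorem 2.6.** *In this network, no queue-length-based policy is exponentially isolating for all arrival laws that satisfy Assumption 2.1 and have independent coordinates with finite variances.*

**Remark 2.7.** **(a)** Suppose that $\lambda+\delta\mathbf 1\in\Lambda$ for some $\delta>0$. Decomposing the corresponding mean flow into paths and cycles, and thinning the paths, shows that $\Lambda$ contains every $y$ with $0\le y\le\lambda+\delta\mathbf 1$. Hence $\delta^*=\max\{\delta:\lambda+\delta\mathbf 1\in\Lambda\}$.

Assumption 2.1 then holds provided every buffer can be reached from one with $\lambda_i>0$, by moves that are available with positive probability. To see this, let $v\cdot y\le v\cdot\lambda$ for all $y\in\Lambda$. Then $v\le0$, with $v_i=0$ whenever $\lambda_i>0$, so $v\cdot\lambda=0$. A possible move from $i$ to $j$ therefore gives $v_i\le v_j$, and it follows that $v=0$.

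**(b)** Monotone rules do not isolate tails, even for two buffers sharing one unit-rate server. Consider a deterministic nonidling policy such that a buffer served at some state is still served when its own content is increased or the other content is decreased. One of the buffers, say buffer 1, is served at $(x,x)$ for infinitely many $x$. Let $\mathbb P(A_1>x)\ge cx^{-3/2}$ for $x\geq 1$, and let $A_2$ be Bernoulli and independent of $A_1$.

For such a large $x$, with probability at least $cx^{-1/2}$ a batch larger than $2x$ enters buffer 1 during $[-x,-x/2)$. From then until time $0$, buffer 2 is not served unless its content exceeds $x$. Hence $\mathbb P(Q_2\ge\lambda_2x/4)\ge cx^{-1/2}$ for infinitely many $x$, and $\mathbb EQ_2=\infty$.

## 3. The Minimizing Ladder

Throughout this section, Assumption 2.1 is in force and $\kappa$ is any scale function. We write $\theta,z,w$ for $\theta(q),z(q),w(q)$. Statements are made for all sufficiently large $m$. The symbols $O(\cdot)$ and $o(1)$ refer to $m\to\infty$, uniformly over the states and increments under consideration. Note that $k\to\infty$ and $k=O(\log m)$.

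**Lemma 3.1.** *For all sufficiently large $m$, the following hold.*

*(a) If $q_i=m$, then $z_i=\theta$. In particular, $|\theta-m|\le\|w\|$.*

*(b) The quantity*

$$
D=\big(\|w\|^2+2\ell(\theta-m)+\ell^2\big)^{1/2}
$$

*is well defined, and $|D-\|w\||\le\ell$. Moreover, $D$ and $\|w\|$ are $O(k)$.*

*(c) For all $i\in\mathcal I$, $-k\le w_i\le q_i-k$.*

*(d) There is $e\in[0,1]^d$ such that $w\cdot e\ge\ell-d/2$.*

*Proof.* Every point of $[0,m]$ is within distance $k$ of $\mathcal L_q(m)$, so $J_q(\theta)\le J_q(m)\le dk^2$. If $\theta>2m$, then $J_q(\theta)>2\ell m$. If $\theta<m/2$, then all rungs are at most $m/2$, and $J_q(\theta)\ge m^2/4-2\ell m$. Both cases are impossible for large $m$. Thus $m/2\le\theta\le2m$. In particular, the top rung is $\theta$, and (2.3) gives $K(\theta)\le k+1\le2k$.

We use the fact that $K(\theta_1)$ divides $K(\theta_2)$ whenever $\theta_1\le\theta_2$. It implies that $\mathcal L_q(\theta-K(\theta))$ contains all the rungs of $\mathcal L_q(\theta)$ except the top one. If no $z_i$ were equal to $\theta$, replacing $\theta$ by $\theta-K(\theta)$ would therefore strictly decrease $J_q$. Hence some $z_i$ equals $\theta$. Rounding to the nearest rung is monotone, so (a) follows.

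By (a), the expression $\|w\|^2+2\ell(\theta-m)+\ell^2$ lies between $(\|w\|-\ell)^2$ and $(\|w\|+\ell)^2$. It also equals $J_q(\theta)+\ell^2$, which is at most $dk^2+k$. This proves (b).

The lowest rung is $k$, so $w_i\le q_i-k$. If $q_i\le k$, then $w_i=q_i-k\ge-k$. If $k<q_i\le\theta$, then $|w_i|\le K(\theta)/2\le k$. If $q_i>\theta$, then $w_i>0$. This proves (c).

Finally, the divisibility property shows that $(z_i-1)\vee k\in\mathcal L_q(\theta-1)$. Put $e_i=z_i-((z_i-1)\vee k)\in[0,1]$. The inequality $J_q(\theta)\le J_q(\theta-1)$ gives

$$
2\ell+\|w\|^2\le\|w+e\|^2\le\|w\|^2+2w\cdot e+d,
$$

which is (d). $\square$

Fix $\varepsilon>0$ such that $\Lambda$ contains the closed ball of radius $\varepsilon$ about $\lambda$. Let $v=\lambda-\mathbb E_qS(0)$ be the mean increment of $Q$ at $q$ under the ladder rule.

**Lemma 3.2.** *For all sufficiently large $m$,*

$$
w\cdot v\le b^2-\max\big\{\varepsilon\|w\|,\ \delta^*(\ell-d/2)\big\}.
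$$

*Proof.* Take any $u\in\mathcal U(0)$ and cancel all moves out of buffers with $q_i<b$. The resulting schedule is available and feasible. By Lemma 3.1(c), each cancelled move has weight

$$
w_i-w_j\le(q_i-k)+k<b,
$$

and this includes the case $j=0$. At most $b$ moves are cancelled, so $w\cdot S(0)\ge w\cdot s(u)-b^2$. Maximizing over $u$ and taking expectations, we obtain

$$
w\cdot\mathbb E_qS(0)\ge w\cdot y-b^2,\qquad y\in\Lambda .
$$

By Lemma 3.1(d), $w\ne0$. Apply the last inequality with $y=\lambda+\varepsilon w/\|w\|$ and with $y=\lambda+\delta^*e$. $\square$

We next compare the minimizing ladders at two successive states. Let $q'=q+\xi\in\mathbb Z_+^d$, where $\xi_i\ge-b$ for all $i$. A prime marks a quantity evaluated at $q'$. We have $m'\ge m-b$ and $|m'-m|\le\|\xi\|$. So for large $m$, Lemma 3.1 applies at $q'$, and (2.3) gives

$$
|\ell'-\ell|\le|k'-k|\le2\|\xi\|/m. \tag{3.1}
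$$

**Lemma 3.3.** *If $\|\xi\|\le k$, then*

$$
2\ell(\theta'-\theta)+\|w'\|^2-\|w\|^2\le2w\cdot\xi+\|\xi\|^2+o(1), \tag{3.2}
$$

$$
D'^2-D^2\le2w\cdot\xi+\|\xi\|^2+2\ell\|\xi\|+o(1). \tag{3.3}
$$

*Without restriction on $\|\xi\|$, for all sufficiently large $m$,*

$$
D'\le D+C(\ell+\|\xi\|). \tag{3.4}
$$

*Proof.* Let $\|\xi\|\le k$. Write $z_i=(\theta-j_iK(\theta))\vee k$, and put $\tilde z_i=(\theta-j_iK(\theta))\vee k'$. Then $\tilde z_i\in\mathcal L_{q'}(\theta)$. The inequality $J_{q'}(\theta')\le J_{q'}(\theta)$ yields

$$
2\ell'(\theta'-\theta)+\|w'\|^2\le\|w+\xi+z-\tilde z\|^2 .
$$

By (3.1), both $\|z-\tilde z\|$ and $|\ell'-\ell|$ are $O(k/m)$. By Lemma 3.1, $\|w+\xi\|=O(k)$ and

$$
|\theta'-\theta|\le\|w\|+\|\xi\|+\|w'\|=O(k).
$$

Thus (3.2) holds with an error $O(k^2/m)$. The same estimates give

$$
D'^2-D^2=\|w'\|^2-\|w\|^2+2\ell(\theta'-\theta)-2\ell(m'-m)+o(1),
$$

and (3.3) follows.

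Since $\|w\|\le D+\ell$, inequality (3.3) implies $D'\le D+2\ell+\|\xi\|$ for large $m$. If instead $\|\xi\|>k$, then Lemma 3.1(b) and (3.1) give $D'\le Ck'\le C\|\xi\|$. This proves (3.4). $\square$

We can now construct a Lyapunov function for each buffer. To treat the longest queue at the same time, we add an index $*$ and put

$$
q_*=m,\qquad z_*=\theta,\qquad w_*=m-\theta .
$$

By Lemma 3.1(a), $|w_*|\le\|w\|$.

**Proposition 3.4.** *For each $i\in\mathcal I\cup\{*\}$ there is a function $g_i$ on $\mathbb Z_+^d$, satisfying $0\le g_i(q)\le C\kappa(m)$, with the following property. Put $G_i(q)=q_i+g_i(q)$. For every $\delta\in(0,\delta^*)$ there is $m_0$ such that, if $Q(0)=q$ with $m\ge m_0$ and $q_i\ge2\kappa(m)$, then the increment $\Delta=G_i(Q(1))-G_i(q)$ satisfies*

$$
\mathbb E_q\Delta\le-\delta,\qquad \Delta\le C(1+\|A(0)\|).
$$

*Proof.* Set

$$
\alpha=\mathbb E\|A\|+2b,\qquad R=2+8\alpha/\varepsilon,\qquad B=4(\alpha+\delta^*)/\varepsilon .
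$$

For $m$ large enough that Lemma 3.1 applies, define

$$
\varphi_i=\frac{\|w\|^2}{2\ell}-w_i+\ell,\qquad \psi=BD+(R+1)^2\ell,\qquad g_i=\varphi_i\wedge\psi .
$$

At the finitely many other states, put $g_i=0$. Since $|w_i|\le\|w\|$, we have

$$
\frac{\|w\|^2}{4\ell}\le\varphi_i\le\frac{\|w\|^2}{2\ell}+\|w\|+\ell. \tag{3.5}
$$

Together with Lemma 3.1(b), this gives $0\le g_i\le Ck$.

Let $\xi=A(0)-S(0)$ and $q'=q+\xi$. Then $\|\xi\|\le\|A(0)\|+2b$, so $\mathbb E_q\|\xi\|\le\alpha$. Put $\chi=\|\xi\|\,(1\wedge(\|\xi\|/\ell))$. Since $\ell\to\infty$, dominated convergence gives

$$
\mathbb E_q\chi=o(1). \tag{3.6}
$$

We show that $\mathbb E_q\Delta\le-\delta^*+o(1)$, according to which term attains the minimum in $g_i(q)$.

*Case 1: $\psi\le\varphi_i$.* By (3.5), $\|w\|>R\ell$. Since $R\ge2$, Lemma 3.1(b) gives $\|w\|/2\le D\le2\|w\|$. We claim that

$$
D'-D\le\frac{w\cdot\xi}{D}+\frac{2\|\xi\|}{R}+C\chi+o(1). \tag{3.7}
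$$

For $\|\xi\|\le\ell$, this follows from (3.3), the inequality $D'-D\le(D'^2-D^2)/(2D)$, and $2D\ge R\ell$. For $\|\xi\|>\ell$, it follows from (3.4), because then $\chi=\|\xi\|$ and $|w\cdot\xi|/D\le2\|\xi\|$.

Taking expectations in (3.7), and using Lemma 3.2 and (3.6), we get

$$
\mathbb E_q(D'-D)\le-\frac\varepsilon2+\frac{2\alpha}{R}+o(1)\le-\frac\varepsilon4+o(1).
$$

In the present case $g_i(q)=\psi$, while $g_i(q')\le\psi'$. Hence

$$
\Delta\le\|\xi\|+B(D'-D)+(R+1)^2(\ell'-\ell). \tag{3.8}
$$

By (3.1), the last term has expectation $o(1)$. Therefore

$$
\mathbb E_q\Delta\le\alpha-B\varepsilon/4+o(1)=-\delta^*+o(1).
$$

*Case 2: $\varphi_i<\psi$.* By (3.5),

$$
\frac{\|w\|^2}{4\ell}\le B(\|w\|+\ell)+(R+1)^2\ell .
$$

Thus $\|w\|$ and $D$ are $O(\ell)$.

Suppose first that $\|\xi\|\le\ell$. By (3.4) and Lemma 3.1(b), $\|w'\|=O(\ell)$. Consequently $z_i'-z_i$ and $\theta'-\theta$ are both $O(\ell)$. We claim that they are equal:

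$$
z_i'-z_i=\theta'-\theta. \tag{3.9}
$$

For $i=*$ this holds by definition. Let $i\in\mathcal I$. Since $q_i\ge2k$, both $z_i$ and $z_i'$ are at least $2k-O(\ell)$, which exceeds $k\vee k'$ for large $m$. So neither is the lowest rung of its ladder. Therefore $\theta-z_i$ is a multiple of $K(\theta)$, and $\theta'-z_i'$ is a multiple of $K(\theta')$. Both are then multiples of $K(\theta\wedge\theta')$. As $\theta\wedge\theta'\ge m-O(\ell)\ge m/2$, we have

$$
K(\theta\wedge\theta')\ge\tfrac12\kappa(m/2)\ge\tfrac12(k-1).
$$

The two multiples differ by $O(\ell)=O(\sqrt k)$, so they coincide for large $m$. This proves (3.9).

Now $G_i(q)=z_i+\|w\|^2/(2\ell)+\ell$, and $G_i(q')$ is at most the same expression evaluated at $q'$. By (3.9), (3.1) and (3.2),

$$
\Delta\le\theta'-\theta+\frac{\|w'\|^2-\|w\|^2}{2\ell}+o(1)\le\frac{w\cdot\xi}{\ell}+\frac{\|\xi\|^2}{2\ell}+o(1).
$$

If instead $\|\xi\|>\ell$, then (3.1) and (3.4) give $\Delta\le\|\xi\|+\psi'\le C\|\xi\|$. Also $|w\cdot\xi|/\ell\le C\|\xi\|$. Thus, for every value of $\xi$,

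$$
\Delta\le\frac{w\cdot\xi}{\ell}+C\chi+o(1). \tag{3.10}
$$

Lemma 3.2 and (3.6) now yield

$$
\mathbb E_q\Delta\le\frac{b^2-\delta^*(\ell-d/2)}{\ell}+o(1)=-\delta^*+o(1).
$$

This proves the drift bound in both cases. The bound $\Delta\le C(1+\|A(0)\|)$ follows from (3.7), (3.8) and (3.1) in Case 1, and from (3.10) in Case 2. $\square$

## 4. Proof of Main Results

### 4.1. Proof of Theorem 2.3

Apply Proposition 3.4 with $i=*$ and $\delta=\delta^*/2$. Increase $m_0$, if necessary, so that $m\ge2\kappa(m)$ whenever $m\ge m_0$. The nonnegative function $G_*$ then has drift at most $-\delta^*/2$ outside the finite set $F=\{q:m<m_0\}$. Moreover, $G_*(q)\le C(1+m)$, so $\mathbb E_qG_*(Q(1))<\infty$ for all $q$. The assertion follows from Foster's criterion. $\square$

### 4.2. Proof of Theorem 2.4

Write $M(t)=\max_jQ_j(t)$. We first show that, in a stationary version,

$$
\mathbb E\log(1+M(0))<\infty. \tag{4.1}
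$$

Put $X=1+G_*(q)$ and $V(q)=X\log X\ge0$. Let $\Delta$ be the increment of $G_*$ in one step from $q$. Then

$$
V(Q(1))-V(q)\le\Delta(1+\log X)+\Delta\log(1+\Delta/X).
$$

Let $m$ be large. When $\Delta\ge0$, the last term is at most $\Delta\log(1+\Delta)$. By Proposition 3.4 and Assumption 2.2, the contribution of this event to the expectation is bounded uniformly in $q$. When $\Delta<0$, we have $|\Delta|\le b+Ck$, and the last term is $O(k^2/m)$. Since $X\ge1+m$, we obtain

$$
\mathbb E_qV(Q(1))-V(q)\le C-\tfrac12\delta^*\log(1+m).
$$

By Assumption 2.2, this extends to all $q$ after enlarging $C$. Summing over time gives, for every $q$,

$$
\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\mathbb E_q\log(1+M(t))\le\frac{2C}{\delta^*}.
$$

Truncate the logarithm at a fixed level, and integrate over $q$ with respect to the stationary distribution, using the reverse Fatou lemma. Letting the level tend to infinity proves (4.1).

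Now fix $i\in\mathcal I$ and $0<\delta<\delta_1<\delta^*$, and put $\eta=(\delta_1-\delta)\wedge1$. Take $m_0$ from Proposition 3.4 for $\delta_1$, large enough that $\{q:m<m_0\}$ contains the set $F$ of Theorem 2.3. Let

$$
E=\{q:m\ge m_0,\ q_i\ge2\kappa(m)\},\qquad \nu=\min\{n\ge0:Q(-n)\notin E\}.
$$

By stationarity and Theorem 2.3, $\nu$ is almost surely finite. Outside $E$ we have $q_i\le m_0+2\kappa(m)\le C\kappa(m)$.

Let $\mathcal F_t$ be the history up to the beginning of slot $t$, including $Q(t)$ but not $(\mathcal U(t),A(t))$. Define

$$
Y(t)=1_{\{Q(t)\in E\}}\big[g_i(Q(t+1))-g_i(Q(t))+\lambda_i+\delta_1-S_i(t)\big].
$$

By Proposition 3.4 and (2.1), $\mathbb E[Y(t)\mid\mathcal F_t]\le0$. The batch $A_i(t)$ enters $Y(t)$ only through the slowly growing function $g_i$.

From (2.1) and (2.2), for every $n\ge0$,

$$
Q_i(0)-W_i^\delta(0)\le Q_i(-n)+\sum_{t=-n}^{-1}\big(\lambda_i+\delta-S_i(t)\big).
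$$

On $\{\nu=n\}$ we have $Q(-n)\notin E$, and $Q(t)\in E$ for $-n<t\le0$. Bound the summand with $t=-n$ by a constant, and express the other summands through $Y(t)$. The terms involving $g_i$ telescope. Hence, on $\{\nu=n\}$,

$$
Q_i(0)-W_i^\delta(0)\le\sum_{t=-n}^{-1}Y(t)-\eta n+C\max_{-n\le t\le0}\kappa(M(t)). \tag{4.2}
$$

For $x>0$ and $n\ge0$, put

$$
y=x+n,\qquad r=\exp(e^y),\qquad h=\kappa(r).
$$

Let $\Omega$ be the event that $M(t)\le r$ for all $-n\le t\le0$. By (4.1) and Markov's inequality,

$$
\mathbb P(\Omega^c)\le C(n+1)e^{-y}. \tag{4.3}
$$

Since $0\le g_i\le C\kappa(m)$, there is a constant $C_1$ such that $Y(t)\ge-C_1h$ when $M(t)\le r$, and $Y(t)\le C_1h$ when $M(t+1)\le r$. Define

$$
\hat Y(t)=1_{\{M(t)\le r\}}\,\big(Y(t)\wedge C_1h\big),\qquad -n\le t<0 .
$$

Then $|\hat Y(t)|\le C_1h$ and $\mathbb E[\hat Y(t)\mid\mathcal F_t]\le0$. On $\Omega$, we have $\hat Y(t)=Y(t)$.

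By (2.5), $h\le\omega(y)^{1/3}\le y^{1/6}$ for large $x$. So $x+\eta n-Ch\ge\eta y/2$ for all large $x$, uniformly in $n$. Thus, by (4.2), the event $\Omega\cap\{\nu=n,\ Q_i-W_i^\delta>x\}$ implies

$$
\sum_{t=-n}^{-1}\hat Y(t)\ge\eta y/2 .
$$

This is impossible for $n=0$. For $n\ge1$, the Azuma–Hoeffding inequality for supermartingales bounds its probability by

$$
\exp\Big(-\frac{\eta^2y^2}{8nC_1^2h^2}\Big)\le\exp\Big(-c\,\omega(y)^{1/3}\frac{y}{\omega(y)}\Big),
$$

where we used $n\le y$.

Let $\Gamma>0$ be arbitrary. Combining the last bound with (4.3), we find that for all large $x$ and all $n\ge0$,

$$
\mathbb P\big(\nu=n,\ Q_i-W_i^\delta>x\big)\le\exp\Big(-(\Gamma+1)\frac y{\omega(y)}\Big)\le\exp\Big(-\Gamma\frac x{\omega(x)}-\sqrt n\Big).
$$

The second inequality uses the monotonicity of $y/\omega(y)$ and the bound $y/\omega(y)\ge\sqrt y$. Summing over $n$ gives

$$
\mathbb P(Q_i-W_i^\delta>x)\le Ce^{-\Gamma x/\omega(x)}
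$$

for all large $x$. Since $\Gamma$ is arbitrary, the theorem follows. $\square$

### 4.3. Proof of Corollary 2.5

The variable $W_i^\delta$ is the supremum of a random walk with steps $A_i-\lambda_i-\delta$, of mean $-\delta$. We use three classical facts, valid for every $\delta>0$.

- For $p>0$, $\mathbb E(W_i^\delta)^p<\infty$ if and only if $\mathbb EA_i^{p+1}<\infty$ ([6]; see also [1]).
- Under the hypothesis of (b), $\mathbb P(W_i^\delta>x)\sim I_i(x)/\delta$ [16].
- If $A_i$ has a finite exponential moment, then $\mathbb P(W_i^\delta>x)\le e^{-\gamma x}$ for some $\gamma>0$ and all $x\ge0$ [1].

Fix $\delta\in(0,\delta^*)$ and put $Z=(Q_i-W_i^\delta)^+$. Since $S_i(t)\le b$ and $b-\lambda_i\ge\delta^*>0$, equation (2.1) gives

$$
W_i^{\,b-\lambda_i}\le Q_i\le W_i^\delta+Z .
$$

By Theorem 2.4, $\mathbb P(Z>x)\le e^{-\sqrt x}$ for large $x$. Part (a) and the lower bound in (b) follow. For the upper bound in (b), use

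$$
\mathbb P(Q_i>x)\le\mathbb P(W_i^\delta>x-\sqrt x)+\mathbb P(Z>\sqrt x)
$$

and the regular variation of $I_i$, and then let $\delta\uparrow\delta^*$. Part (c) follows from $\mathbb P(Q_i>x)\le e^{-\gamma x/2}+\mathbb P(Z>x/2)$, Theorem 2.4, and $\omega(x/2)\le\omega(x)$. $\square$

### 4.4. Proof of Theorem 2.6

Suppose that a queue-length-based policy is exponentially isolating for all the laws in the statement. We use a nearly critical law to find states from which the policy favors buffer 1 for a long time. We then show that, under a second law, the chain returns to such a state repeatedly with a probability that is too large.

Let $p$ be the probability distribution on $\mathbb Z_+$ proportional to $(1+a)^{-4}$. It has finite variance and mean less than $1/2$. For $\mu\in[1/4,1]$, let $p_\mu$ be the equal mixture of $p$ and a distribution on $\{0,2\}$, chosen so that $p_\mu$ has mean $\mu$. There are constants $c$ and $L$ such that

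$$
p_\mu(a)\ge c(1+a)^{-4},\qquad p_\mu(a)\le Lp_{\tilde\mu}(a),\qquad a\in\mathbb Z_+,\quad \mu,\tilde\mu\in[1/4,1]. \tag{4.4}
$$

We take $A_1$ and $A_2$ independent, with laws $p_{\lambda_1}$ and $p_{\lambda_2}$, for two choices of rates.

- Under $\mathbb P^\zeta$, where $0<\zeta<1/4$, the rates are $\lambda=(1-\zeta,1/2)$. Then $\delta^*=\zeta/2$, and we take $\delta=\zeta/4$.
- Under $\tilde{\mathbb P}$, the rates are $\lambda=(1/4,1/4)$. Then $\delta^*=1/2$, and we take $\delta=9/20$.

In each case we work with the stationary version supplied by the hypothesis, and write $W_i$ for $W_i^\delta$.

Under either law, choose $H$ so that, with probability at least $1/2$, the four variables $Q_i(-1)$, $W_i(-1)$ are all at most $H$. On this event, for any $q$ with $q_1,q_2\ge H$, the batch $q-Q(-1)+S(-1)$ lies between $0$ and $q$ and leads to $Q(0)=q$. By (4.4),

$$
\mathbb P\big(Q(0)=q,\ W_i(0)\le q_i+H\text{ for }i=1,2\big)\ge c(1+q_1)^{-4}(1+q_2)^{-4}. \tag{4.5}
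$$

Call slot $t$ *perfect* if $S(t)=(1,1_{\{t\text{ is free}\}})$. In every slot,

$$
2S_1(t)+S_2(t)\le2+1_{\{t\text{ is free}\}}, \tag{4.6}
$$

with equality only if the slot is perfect.

*Step 1.* Fix an integer $T\ge1$. We show that for every sufficiently large integer $x$ there is a state $q\in[x,4x]^2$ such that

$$
\tilde{\mathbb P}_q(\text{slots }0,\dots,T-1\text{ are perfect})\ge3/4. \tag{4.7}
$$

Work under $\mathbb P^\zeta$, conditioned on the event in (4.5) with $q=(2x,2x)$. This event has probability at least $cx^{-8}$ and is independent of the inputs from slot $0$ on. By exponential isolation, the conditional probability that $Q_i(x)-W_i(x)>\sqrt x$ tends to zero. By (2.2) and the law of large numbers, $W_i(x)\le2x+o(x)$ in probability. Hence $Q_i(x)\le2x+o(x)$, and (2.1) gives

$$
\sum_{t=0}^{x-1}S_i(t)\ge\lambda_ix-o(x)\qquad\text{in probability},\quad i=1,2.
$$

Since $2\lambda_1+\lambda_2=5/2-2\zeta$, inequality (4.6) shows that the number of imperfect slots in $[0,x)$ is at most $2\zeta x+o(x)$ in probability. This number is at most $x$, so the same bound holds for its conditional mean. Also, with conditional probability tending to one, $Q(t)\in[x,4x]^2$ for all $0\le t\le x$.

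Let $\beta(q)$ be the $\mathbb P_q^\zeta$-probability that one of the first $T$ slots is imperfect. By the Markov property, the conditional mean of $\sum_{t=0}^{x-1}\beta(Q(t))$ is at most $T(2\zeta x+o(x))$. Therefore, for all large $x$, some $q\in[x,4x]^2$ has $\beta(q)\le3\zeta T$.

By (4.4), the corresponding probability under $\tilde{\mathbb P}_q$ is at most $3\zeta TL^{2T}$. Choosing $\zeta$ small enough, depending on $T$, proves (4.7).

*Step 2.* Work under $\tilde{\mathbb P}$. Let $T\ge8$ be so large that, with probability at least $3/4$, the first $T$ slots include between $0.45T$ and $0.55T$ free slots and bring at most $0.3T$ packets to each buffer.

Start from the state $q$ in (4.7). With probability at least $1/2$, the event just described occurs and all $T$ slots are perfect. In that case $q_i-T\le Q_i(T)\le q_i$ for $i=1,2$. Whatever is served in slot $T$, the batch $q-Q(T)+S(T)$ lies in $[0,T+1]^2$ and returns the chain to $q$.

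Call such a sequence of $T+1$ slots a *loop*. By (4.4), a loop has probability at least $c_0T^{-8}$, where $c_0>0$ does not depend on $T$ or $x$. During a loop, buffer 2 sends, and therefore also receives, at most $0.55T+1\le0.6(T+1)$ packets. Its dedicated link has rate $\lambda_2+\delta=0.7$. So over a loop

$$
W_2(T+1)\le\big(W_2(0)-0.1(T+1)\big)\vee(T+1).
$$

Suppose that the event in (4.5) occurs for this $q$ and is followed by $n=\lceil50x/T\rceil$ loops. For large $x$ we have $W_2(0)\le5x$. At the end of the last loop, therefore, $W_2\le T+1$, whereas $Q_2=q_2\ge x$. By stationarity and the Markov property, for all large integers $x$,

$$
\tilde{\mathbb P}(Q_2-W_2>x/2)\ge cx^{-8}\,(c_0T^{-8})^{\lceil50x/T\rceil}.
$$

Consequently, along the integers,

$$
\liminf_{x\to\infty}\frac1x\log\tilde{\mathbb P}(Q_2-W_2>x/2)\ge-\frac{50}{T}\log\frac{T^8}{c_0}.
$$

The left-hand side does not depend on $T$, and the right-hand side tends to zero as $T\to\infty$. This contradicts exponential isolation under $\tilde{\mathbb P}$. $\square$
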